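# Quantum one-cocycles for knots from every simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex simple Lie algebra we construct a combinatorial 1-cocycle on spaces of long knots and tangles. It has Fiedler's scan property, and we compute it on all rotation loops and all bracket loops. Its Taylor coefficients are cohomology classes of finite order in Vassiliev's sense. Consequently, every coefficient of positive degree of every Reshetikhin–Turaev knot invariant is the value of a Vassiliev 1-cocycle on the rotation loop. The number of Vassiliev 1-cocycles of order at most $n$ that are independent over the ring of all knot invariants grows at least like $e^{c\sqrt n}$.

## 1. Introduction

Let $M_T$ be the space of tangles isotopic to a tangle $T$. Cohomology has complex coefficients. A 1-cocycle on $M_T$ is *combinatorial* if its value on a generic path is a sum of weights of the Reidemeister moves along the path.

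For long knots $K,L$ we use two loops. The Gramain loop $\mathrm{rot}(K)$ rotates $K$ about its axis. The bracket loop $[K,L]$ in $M_{K\#L}$ slides $K$ through $L$ and then $L$ through $K$, with zero framings.

### Known results

* The Teiblum–Turchin class has order 3. It and its versions due to Sakai and Mortier evaluate on $\mathrm{rot}(K)$ to the Casson invariant $v_2(K)$; see [T] (mod 2), [S] and [M1].
* Fiedler [F1] constructed a nontrivial combinatorial cocycle with values in the HOMFLYPT skein module. It has the *scan property*: the weight of a move does not change when a strand is moved across it. All values on loops computed there are integer multiples of $\delta P_K$, where $P_K$ and $\delta$ are the HOMFLYPT polynomials of $K$ and of the two-component unlink. Fiedler asks whether there are nontrivial quantum 1-cocycles that decompose into finite type 1-cocycles. He later constructed cocycles with values in modules of singular knots [F2].
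* Zhang [Z] found two integral cocycles and one mod 2 cocycle given by Gauss diagram formulas of order 4. He conjectures that they have order 4 in Vassiliev's sense.
* Mortier [M3], using [M2] and a computer, found one Vassiliev cocycle of order 4 and three of order 5. He showed that the knot invariants of order at most 4 are recovered from rotation loops.

### New results

Let $\mathfrak g$ be a complex simple Lie algebra, with an invariant form $(\,,)$ that is positive on the roots. Let $\alpha_i$ be the simple roots and let $\varrho$ be the **sum** of the positive roots. Put $q=e^h$ and $\Lambda=\mathbb C[[u,h]]$, where $u$ is a formal variable in $\mathfrak h^*$. Let $\mathfrak m\subset\Lambda$ be the maximal ideal. Write $\nabla$ for the gradient in $u$, and put
$$\Theta=\partial_h+(\varrho,\nabla).$$

Let $J_{K,\lambda}$ be the Reshetikhin–Turaev invariant of the zero-framed knot $K$ for a dominant weight $\lambda$, normalized to be 1 on the unknot. In our convention the positive twist acts by $q^{(\lambda,\lambda+\varrho)}$. There is a unique $J_K\in\Lambda$ with $J_K(-2h\lambda,h)=J_{K,\lambda}$ for all $\lambda$ (see Lemma 5). For $\mathfrak{sl}_2$ this is the colored Jones function.

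**Theorem 1.** *Let $T$ be an oriented tangle with ordered components, none of them closed. The weights of Section 4 define a combinatorial 1-cocycle $Z$ on $M_T$, which has the scan property for strands moving over the tangle. For long knots, $Z$ takes values in $\Lambda$, and:*

1. $Z(\mathrm{rot}\,K)=\Theta J_K$.
2. $Z([K,L])=-2\,(\nabla J_K,\nabla J_L)$.
3. *Each coefficient of total degree $d$ of $Z$ is a Vassiliev class of order at most $d+2$.*

Let $r(n)$ be the maximum, over all long knots $K$, of the dimension of the image in $H^1(M_K)$ of the Vassiliev classes of order at most $n$. Knot invariants are constant on $M_K$, so multiplying classes by knot invariants adds nothing to this count.

**Theorem 2.**

1. *For all $\mathfrak g$, $\lambda$ and $n\ge1$, there is a Vassiliev class of order at most $n+1$ whose value on $\mathrm{rot}(K)$ is the coefficient of $h^n$ in $J_{K,\lambda}$, for every $K$. Moreover $Z(\mathrm{rot}\,K)\ne0$ unless $J_K=1$.*
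2. *We have $r(n)\ge\lfloor n^2/4\rfloor-1$ for $n\geq 3$. For every $c<\pi\sqrt{2/3}$ we have $r(n)\ge e^{c\sqrt n}$ for large $n$.*

*In particular, the Vassiliev classes in $H^1$ lie in no finitely generated module over the ring of all knot invariants.*

This answers Fiedler's question, and it goes from orders at most 5 to all orders.

Theorem 1(3) rests on a general criterion. Fix a plane curve with one Reidemeister singularity, and let $y$ be the height function of a knot above it. The *height indicators* are the functions $[y(s)>y(t)]$ for pairs $s,t$ with the same projection, and $[y'(s)>0]$ at a cusp. A combinatorial cocycle has *degree at most $n$* if, over each such curve, its weight is a polynomial of degree at most $n$ in the height indicators.

**Proposition 3.** *A combinatorial 1-cocycle of degree at most $n$ on the space of long knots has Vassiliev order at most $n$.*

Hence the Vassiliev order of a Gauss diagram cocycle is at most its combinatorial order in the sense of [Z]. This is one half of a conjecture of Mortier and Zhang [Z, §1].

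We do not evaluate $Z$ on the Fox–Hatcher loop, and we do not address the conjectures of [F1] about Fiedler's own cocycle.

The method of weights and meridians is Fiedler's. State sums on Verma modules with a variable highest weight follow Rozansky [R]. Lemma 4 is a form of the standard fact that tensoring with a cofree module gives a cofree module. The filtration by height indicators is that of Varchenko and Gelfand [VG]. The new ingredient is the weight $(\partial_hX)^\sharp$ of Section 4.

## 2. Passing a strand over an arbitrary operator

Let $G$ be the unipotent group whose Lie algebra $\mathfrak n$ is generated by the raising operators of $\mathfrak g$. Let $V=\mathbb C[G]$, the dual Verma module of highest weight 0. Then $\mathfrak g$ acts on $V$ by polynomial differential operators, and $\mathfrak n$ acts by infinitesimal translations.

The *degree* of a weight vector is minus its weight. Let $N$ be the $\mathfrak h^*$-valued degree operator. Let $\pi:V\to\mathbb C$ be evaluation at $1\in G$, that is, projection to degree 0. We extend scalars to $\Lambda$.

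By Drinfeld [Dr], there is an algebra isomorphism $U_h(\mathfrak g)\cong U(\mathfrak g)[[h]]$ that is the identity modulo $h$ and on $\mathfrak h$. So the raising generators of $U_h(\mathfrak g)$ give operators $E_i$ on $V$ with the following properties:

* they are power series in $h$ of differential operators;
* they lower the degree by $\alpha_i$ and satisfy the quantum Serre relations;
* modulo $h$ they are the generators of $\mathfrak n$.

In particular, the $E_i$ have no common kernel in nonzero degree.

Put $Q_i=q^{(\alpha_i,N)}$. On the graded dual $V^*$, let $N\phi=-\phi N$ and $E_i\phi=-\phi Q_i^{-1}E_i$. On tensor products, $N$ is additive and $E_i$ acts by $E_i\otimes Q_i+1\otimes E_i$.

### Coupons

Pictures are read upwards. Upward legs carry $V$ and downward legs carry $V^*$. Let $W,W'$ be tensor products of copies of $V$ and $V^*$.

A *coupon* is a matrix $X:W\to W'$ commuting with $N$, together with a matching of its incoming and outgoing legs into $k$ *arcs*. We require that $X$, read from incoming to outgoing legs, lies in $\mathrm{Diff}(G^k)[[u,h]]$, where $\mathrm{Diff}$ denotes polynomial differential operators.

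Coupons can be glued whenever no closed arc arises, by composing differential operators. This agrees with the usual sum over basis labels, which converges because a differential operator shifts degrees by a bounded amount. The entrywise derivative $\partial_h$ satisfies the Leibniz rule under gluing.

A coupon is *$E$-linear* if it commutes with all $E_i$. Its *vacuum component* at an outgoing leg is obtained by applying $\pi$ to that leg.

Cups and caps running from left to right are the tautological ones. On a label of degree $\mu$, a cup running from right to left has the extra factor $q^{(\varrho,\mu)}$, and such a cap has the factor $q^{-(\varrho,\mu)}$. All four are $E$-linear, since $(\varrho,\alpha_i)=(\alpha_i,\alpha_i)$. They satisfy the zigzag identities. Turning a coupon through $2\pi$ has no effect, because the total incoming and outgoing degrees agree. Thus planar diagrams of coupons have values that are invariant under planar isotopy.

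**Lemma 4.**

(a) *An $E$-linear coupon is determined by its vacuum component at any one outgoing leg.*

(b) *For every coupon $X:W\to W'$, not necessarily $E$-linear, there is a unique $E$-linear coupon $X^\sharp:V\otimes W\to W'\otimes V$, with one new arc joining the two copies of $V$, such that*
$$(1\otimes\pi)X^\sharp=\pi\otimes Xe^{(u,N)} .$$

*Proof.* (a) Rotate the coupon $Y$ so that the chosen leg is at the top right. Then
$$(1\otimes E_i)Y=YE_i-(E_i\otimes Q_i)Y. \tag{1}$$
This determines $Y$ by induction on the degree of that leg.

(b) Suppose $X$ has $k$ arcs. The adjoint action $Y\mapsto(E_iY-YE_i)Q_i^{-1}$ preserves $\mathrm{Diff}(G^{k+1})[[u,h]]$ and satisfies the quantum Serre relations. Modulo $h$ it is the action of $\mathfrak n$ by diagonal translations.

For that action, $\mathrm{Diff}(G^{k+1})=\mathbb C[G]\otimes I$. Here $\mathbb C[G]$ consists of the functions of the coordinate of the new arc, and $I$ consists of the invariant operators. The group $H^1(\mathfrak n,\mathbb C[G])$ is the first algebraic de Rham cohomology of an affine space, so it vanishes.

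Suppose $Y$ is $E$-linear modulo $h^j$. By the Serre relations, the $h^j$-coefficients of its images under the adjoint action form a 1-cocycle of $\mathfrak n$. This cocycle is a coboundary, so $Y$ can be corrected, preserving its degree, to be $E$-linear modulo $h^{j+1}$. Hence each degree-preserving element of $I$ lifts to an $E$-linear coupon.

By the decomposition above, every differential operator has the same vacuum component as some element of $I$. Successive approximation in powers of $\mathfrak m$ now gives $X^\sharp$. ∎

Let $f,f'$ be $E$-linear. Comparing vacuum components gives
$$(X\otimes X')^\sharp=(1\otimes X'^\sharp)(X^\sharp\otimes1),\qquad (fXf')^\sharp=(f\otimes1)X^\sharp(1\otimes f'),\qquad \nabla(1^\sharp)=N^\sharp. \tag{2}$$

Induction in (1) also gives the following.

**Triangularity.** *The coupon $X^\sharp$ is a sum of terms in which $X$ is multiplied on both sides by operators $E_i$ and by functions of the degrees. Thus $\sharp$ can only move degree from the arcs of $X$ to the new arc. The part in which $\sharp$ moves no degree is the identity on the new arc times $Xe^{(u+h\mu,N)}$, where $\mu$ is the degree on the new arc.*

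**Example.** For $\mathfrak{sl}_2$ with $(\alpha,\alpha)=1$, one can take $V=\mathbb C[z]$ and $Ez^j=[j]z^{j-1}$, where $[j]=(1-q^j)/(1-q)$. Solving (1), the block of $X^\sharp$ from $z^j$ to $z^{j+n}$ is
$$\sum_{k=0}^n\frac{(-1)^kq^{k(k-1)/2}}{[k]!\,[n-k]!}\;E^k\,X\,(e^uq^j)^N\,E^{n-k}.$$

## 3. The state sum

Assign $1_V^\sharp$ to a positive crossing and $1_{V^*}^\sharp$ to a negative crossing, the new arc being the over-strand. Let $\langle D\rangle$ be the resulting value of a diagram $D$. By (2) it is invariant under moves II and III.

Consider a crossing of sign $\epsilon$, with degree $\mu$ on the over-strand and $\nu$ on the under-strand. By triangularity, the part of it that moves no degree is
$$e^{\epsilon(u+h\mu,\nu)}. \tag{3}$$

Traverse the components in order. A crossing has *type A* if it is first met as an underpass, and *type B* otherwise. Let $w_A$ and $w_B$ be the sums of the signs of the crossings of each type. By Whitney's formula, a long knot diagram has rotation number $w_A-w_B$.

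**Lemma 5.** *A curl of sign $\epsilon$ has value $1$ if it has type A, and $e^{-\epsilon(\varrho,u)}$ if it has type B. Hence*
$$J_D=e^{w_B(\varrho,u)}\langle D\rangle$$
*is an isotopy invariant. For a long knot it is the series $J_K$ of Section 1.*

*Proof.* By Lemma 4(a), an $E$-linear coupon $V\to V$ is a scalar. If a vector of degree 0 enters a curl of type A, no degree can move, so the scalar is 1.

Put $u=-2h\lambda$. Identify $V$, as a graded module over the $E_i$, with the quantum dual Verma module of highest weight $\lambda$; both are the graded dual of $U_h(\mathfrak n)$. The coproduct of $U_h(\mathfrak g)$ acts by $E_i\otimes q^{(\alpha_i,N-\lambda)}+1\otimes E_i$. The braiding has Cartan part $q^{(\lambda-\mu,\lambda-\nu)}$, and its other terms move degree to the over-strand.

Conjugation by $q^{(\lambda,N)}\otimes1$ turns this coproduct into ours. It turns the braiding into an $E$-linear map with vacuum component $q^{(\lambda,\lambda)}q^{-2(\lambda,N)}$. By (1), this map is $q^{(\lambda,\lambda)}1_V^\sharp$.

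On a braid these conjugations combine into one conjugation by a tensor product of diagonal operators, which does not affect partial closures. The left and right quantum traces are ours multiplied by $q^{(\varrho,\lambda)}$ and $q^{-(\varrho,\lambda)}$ respectively.

Closing a positive crossing on the left gives a curl of type A, and closing it on the right gives one of type B. These two curls agree in the Reshetikhin–Turaev theory. So our positive curl of type B equals $q^{2(\varrho,\lambda)}=e^{-(\varrho,u)}$. A series is determined by its restrictions to the lines $u=-2h\lambda$, so this holds in $\Lambda$. The negative curl of type B is the inverse, since two nested curls cancel by a move II.

Finally, a long knot acts by the same scalar on the dual Verma module and on its irreducible submodule. Hence $J_D(-2h\lambda,h)$ and $J_{K,\lambda}$ differ by a factor depending only on the writhe and the rotation number. Both are isotopy invariants equal to 1 on the unknot, so the factor is 1. ∎

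For a crossing $c$, let $\nabla_c$ differentiate only the coupon of $c$. Put
$$\widetilde\nabla_c=\nabla_c+\epsilon(c)\,[c\text{ has type B}]\,\varrho .$$
This also differentiates the share of $c$ in the normalizing factor, so $\sum_c\widetilde\nabla_cJ_D=\nabla J_D$. For a point $z$ of the tangle put
$$\Phi_z=\sum_{c\,:\text{ the overpass of }c\text{ precedes }z}(\varrho,\widetilde\nabla_c)J_D .$$

To interpret $\Phi_z$, replace $u$ by a second variable $u'$ at these crossings and in their normalizing factors. Then $\Phi_z$ is the derivative of the resulting state sum in $u'$, in the direction $\varrho$, at $u'=u$. By (2) and Lemma 5, this two-variable state sum is invariant under Reidemeister moves away from $z$. It is also unchanged when a strand passes over $z$. So $\Phi_z$ has both properties.

## 4. The cocycle

**Moves II and III.** Draw the move $p$ with its top branch $a$ horizontal and pointing right. The move pushes a cup, cap or crossing with vertical legs under $a$. Let $X$ be the coupon of this cup, cap or crossing. Put $\operatorname{sign}(p)=1$ if it moves upwards, and $-1$ otherwise.

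Both sides of the move have the local value $X^\sharp$. The *main term* of the weight of $p$ is
$$\boxed{\ \operatorname{sign}(p)\cdot\big(J_D\text{ with }X^\sharp\text{ replaced by }(\partial_hX)^\sharp\big).\ }$$

For a move III, call the middle branch $b$ and the lowest branch $l$. If the tangle meets the branches in the order $b,a,l$, add the *correction*
$$-\operatorname{sign}(p)\,\epsilon(bl)\,(\varrho,\varrho)\,J_D,$$
where $\epsilon(bl)$ is the sign of the crossing of $b$ and $l$.

**Move I.** Creating a curl of sign $\epsilon$ at $z$ has weight $\epsilon\,\Phi_z$ for type A, and weight $\tfrac12(\varrho,\varrho)J_D$ for type B. Deleting it has the opposite weight.

Let $Z$ be the sum of these weights along a path.

The scan property is immediate. The coupon $(\partial_hX)^\sharp$ is $E$-linear, so by (2) a strand passes freely over it. The quantities $J_D$ and $\Phi_z$ are unchanged as well.

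### Passing under and over a branch

**Lemma 6.** *Consider a sequence of moves II and III in a box, in which a horizontal branch $a$, pointing right, lies over everything else. Let $T^+$ and $T^-$ be the values of the parts of the remaining tangle above and below $a$ in the plane. Add up the main terms of the moves that involve $a$. The vacuum component of this sum at the end of $a$ is the total change of*
$$\pi\otimes(\partial_hT^+)\,T^-e^{(u,N)}.$$

*Proof.* Moves not involving $a$ change neither $T^+$ nor $T^-$. Pushing $X$ upwards replaces a pair $(T^+,XT')$ by $(T^+X,T')$. This changes $(\partial_hT^+)T^-$ by $T^+(\partial_hX)T'$. Now use (2) and the definition of $\sharp$. ∎

**Lemma 7.** *Let a straight branch $l$ sweep under a tangle $L$ that consists of one arc. Put $s=1$ if $L$ passes from the right of $l$ to its left, and $s=-1$ otherwise. Let $t(L)$ count the points where $L$ is antiparallel to $l$, with sign $+$ where $L$ turns counterclockwise.*

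*On vacuum components at the end of $L$, the sum of the main terms is obtained by applying*
$$s\Big(\sum_{c}(\nu,\nabla_c)-t(L)(\varrho,\nu)\Big)$$
*to the state sum. Here $c$ runs over the self-crossings of $L$, and $\nu$ is the degree on $l$.*

*Proof.* By triangularity, no coupon in the sweep raises the degree along $l$. In the vacuum component, $L$ ends with degree 0, so it has no net gain of degree. Since total degree is conserved, only terms with constant degree $\nu$ along $l$ survive.

By (3), the crossings of $L$ with $l$ contribute $\prod e^{\epsilon(u+h\mu,\nu)}$ to these terms. This factor is constant during the sweep, because $\sum\epsilon$ and $\sum\epsilon\mu$ are net fluxes across $l$.

Consider the move III at a crossing $ab$ of $L$. Then
$$\operatorname{sign}(p)\,\epsilon(ab)=s\,\epsilon(bl). \tag{4}$$
Indeed, both sides equal $+1$ exactly when, after the move, $b$ meets $a$ before $l$.

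Here $X$ is the crossing $bl$, and only its part $X_0=e^{\epsilon(bl)(u+h\mu,\nu)}$ contributes. The cup and cap factors in this part cancel, since both branches of $X$ are vertically monotone. On the leg $b$ we have $N=\epsilon(ab)\mu$. So $\partial_hX_0$ is $X_0$ with $\epsilon(bl)\epsilon(ab)(\nu,N)$ inserted on $b$. By (2), inserting $N$ on $b$ under $a$ is the operation $\nabla_{ab}$. By (4), the main term is $s(\nu,\nabla_{ab})$.

At a move II with parallel branches, $\partial_hX=0$. If the branches are antiparallel, draw $L$ pointing right and $l$ pointing left. Then $\operatorname{sign}(p)=s$. After $L$ is straightened, $l$ is a cap if $L$ turned counterclockwise, and a cup otherwise. The main terms are $-s(\varrho,\nu)$ and $s(\varrho,\nu)$ respectively. ∎

**Lemma 8.** *Slide a small long knot diagram $L$ forwards along a diagram $D$, through a crossing $c$. If $L$ is on the under-strand, the total weight is*
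$$\epsilon(c)\,(\partial_hJ_L)\,J_D. \tag{5}$$
*If $L$ is on the over-strand, the total weight is*
$$-(\nabla J_L,\nabla_cJ_D)+w_A(L)\,J_L\,(\varrho,\widetilde\nabla_cJ_D). \tag{6}$$

*Proof.* Formula (5) follows from Lemmas 6 and 4(a). There is no correction, since $a$ cannot be met between two branches of $L$.

For (6), use $\langle L\rangle=e^{-w_B(L)(\varrho,u)}J_L$ and $t(L)=w_A(L)-w_B(L)$. By Lemma 7, the main terms replace the factor $J_L$ in the local vacuum component by
$$s\,\big(\nu,\ \nabla J_L-w_A(L)J_L\varrho\big).$$
Here $s=-\epsilon(c)$. By (3), $\nabla_c$ acts on this component by $\epsilon(c)\nu$. So by Lemma 4(a), the main terms add up to
$$-\big(\nabla J_L-w_A(L)J_L\varrho,\ \nabla_cJ_D\big).$$

Corrections occur only if $c$ has type B, and then exactly at the crossings of type A of $L$. By (4) they add up to $\epsilon(c)w_A(L)(\varrho,\varrho)J_LJ_D$. This gives (6). ∎

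### Proof that $Z$ is a cocycle

We use the classification of codimension-two singularities of projections [Dav, FK]; see also [F1, §2] and [Z, §3]. It says that weights define a cocycle if they sum to zero on the meridians of six kinds of strata. We treat these in four groups.

**(i) Two moves in disjoint discs.** Each weight is unchanged by the other move, by Section 3.

**(ii) A quadruple point, a tangency with a transverse branch, or a cubic tangency.** The meridian is a closed sequence of moves II and III among $k$ branches at distinct heights, each without self-crossings. We show by induction on $k$ that the main terms of any such sequence sum to zero. For $k=1$ there are no moves.

The sum is an $E$-linear coupon. By Lemma 4(a), it suffices to consider its vacuum component at the end of the top branch $a$, which we straighten by a planar isotopy. The moves involving $a$ contribute zero by Lemma 6, since the sequence is closed. The other moves contribute $e^{(u,N)}$ times the sum for the sequence with $a$ erased. This is zero by induction.

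Now fix three branches met in the order $b,a,l$. The sum of $\operatorname{sign}(p)\epsilon(bl)$ over their moves III is the total change of the signed number of crossings $bl$ on the left of $a$. This is zero, so the corrections cancel too.

**(iii) A cusp with a transverse branch.** The meridian creates a curl $L$ at the tip of a U-shaped arc, sweeps the branch across the curled tip, deletes the curl, and sweeps the branch back across the plain tip.

Suppose the branch lies on top. The two sweeps cancel by Lemmas 6 and 4(a), since the normalized curl has value 1. The two moves I cancel by the scan property.

Suppose the branch lies underneath. Let $c$ be the first of its two crossings along the U. Apply Lemma 7 to both sweeps. The contributions of the plain tip cancel. What remains is the computation of (6), again with $s=-\epsilon(c)$, and now with $J_L=1$. So the two sweeps give $w_A(L)(\varrho,\widetilde\nabla_cJ_D)$.

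For a curl of type B this is zero, and the two moves I cancel. For a curl of type A, the quantity $\Phi_z$ at the deletion exceeds $\Phi_z$ at the creation by $(\varrho,\widetilde\nabla_cJ_D)$. So the moves I cancel the sweeps.

**(iv) A ramphoid cusp $x^2=y^5$.** The meridian creates a curl, creates a second curl of the same type and opposite sign on its loop, and removes both by an antiparallel move II.

For type A, the two values of $\Phi_z$ agree, so the moves I cancel. The local weight of the move II is a scalar. It vanishes, because an incoming vector of degree 0 forces degree 0 on the lower branch.

For type B, let $c$ be the positive crossing of the pair. Creating the pair pushes a cup down or a cap up. The derivative $\partial_h$ inserts $(\varrho,N)$ on the upward leg of the cup, or $-(\varrho,N)$ on the upward leg of the cap. By (2), the weight of the creation is $-(\varrho,\nabla_c)J_D$ in both cases. By Lemma 5 this equals $(\varrho,\varrho)J_D$, which is the sum of the weights of the two moves I.

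Hence $Z$ is a cocycle. ∎

### Proof of Theorem 1(1) and 1(2)

The loop $\mathrm{rot}(K)$ is obtained by creating a positive curl after $K$, sliding $K$ through it, and deleting it. This description is due to Fiedler; see [Z, §2]. Take a curl of type A.

* Creating the curl contributes $\Phi_z=(\varrho,\nabla)J_K$.
* The underpass contributes $\partial_hJ_K$, by (5).
* The overpass contributes 0, by (6), since the value of the curl does not depend on $u$.
* Deleting the curl contributes 0, since no crossing precedes it.

The total is $\Theta J_K$.

For the bracket loop, add curls so that both diagrams have $w_A=w_B=0$. When one knot slides through the other, the terms (5) sum to zero and the terms (6) sum to $-(\nabla J_K,\nabla J_L)$. The loop consists of two such slides. ∎

## 5. Finite order

We recall Vassiliev's definition [V1, V2]. Let $\Gamma$ be a generic finite-dimensional affine space of long curves, which we take piecewise polynomial. Let $\Sigma\subset\Gamma$ be the set of singular curves.

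A *singular pair* of a curve $f$ is a pair $s\neq t$ with $f(s)=f(t)$, or a point with $f'(s)=0$. The resolution $\sigma\to\Sigma$ has as its fibre over $f$ the simplex spanned by the singular pairs of $f$. The *complexity* of a face is the number of independent conditions that its pairs impose on one coordinate function. Let $\sigma_n$ be the union of the faces of complexity at most $n$.

Alexander duality gives $H^1(\Gamma\setminus\Sigma)\cong\bar H_{\dim\Gamma-2}(\sigma)$, where $\bar H$ is Borel–Moore homology. A class has *order at most $n$* if, for these spaces $\Gamma$, its dual comes from $\sigma_n$.

*Proof of Proposition 3.* Let $\mathcal P$ be the space of plane projections of the curves in $\Gamma$. By genericity, the curves of $\mathcal P$ have a bounded finite number of singular pairs. Those that are not diagrams form a hypersurface $\mathcal P_1$, whose generic points have one Reidemeister singularity.

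Choose an affine space $\mathcal H$ of height functions with $\Gamma\subset\mathcal P\times\mathcal H$. By interpolation we can take it so large that any set of singular pairs of any $\gamma\in\mathcal P$ cuts out a subspace of $\mathcal H$ whose codimension is its complexity.

Restriction to an affine subspace is dual to the cap product with its Thom class, and this preserves the filtration. So we may assume that $\Gamma=\mathcal P\times\mathcal H$. Put $a=\dim\mathcal P$ and $b=\dim\mathcal H$.

The cocycle is Poincaré dual to a weighted cycle in $(\mathcal P_1\times\mathcal H)\setminus\Sigma$. The boundary of this cycle defines a class $\xi\in\bar H_{a+b-2}(\sigma|_{\mathcal P_1})$, which maps to the Alexander dual. Put $\tau=\sigma\setminus\sigma_n$. By the exact sequence of a closed subset, it suffices to show that $\xi$ vanishes in $\bar H_{a+b-2}(\tau|_{\mathcal P_1})$.

Fix $\gamma\in\mathcal P$. Over $\gamma$, the set $\Sigma$ is an arrangement of hyperplanes in $\mathcal H$. The set $\sigma_k\setminus\sigma_{k-1}$ over $\gamma$ is a disjoint union indexed by the flats of codimension $k$. Each piece is the product of the flat with the union of the open faces whose hyperplanes intersect exactly in that flat.

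The Borel–Moore homology of the second factor is concentrated in degree $k-1$, by the theorem on complexes of connected graphs [V1]. Hence the fibre of $\tau$ over every $\gamma$ has homology only in degree $b-1$.

Decompose $\mathcal P_1$ into semialgebraic cells over which the pair $(\sigma,\sigma_n)$ is trivial. Cells of dimension below $a-1$ contribute only in degrees below $a+b-2$. So it suffices to show that $\xi$ vanishes in the fibre of $\tau$ over a generic $\gamma\in\mathcal P_1$.

Over such a $\gamma$, the class $\xi$ is the boundary of the weight function, viewed as a $b$-chain in $\mathcal H$. A product of at most $n$ height indicators has its boundary in a union of at most $n$ hyperplanes. This boundary lifts to the resolution of that union, which lies in $\sigma_n$. So it vanishes in $\tau$. ∎

*Proof of Theorem 1(3).* Modulo $\mathfrak m$, every crossing is the identity on both of its arcs, by (1). Write each normalized crossing outside a move as the identity plus a term divisible by $\mathfrak m$. That term depends only on the height indicator of the crossing.

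On expanding, a coefficient of degree $d$ of the weight of a move II or III has degree at most $d$ in these indicators. The height order of the two or three branches of the move is specified by at most two more indicators.

For a move I, apply the same expansion to the two-variable state sum. The derivative in $\Phi_z$ raises the bound to $d+1$, and the cusp needs one more indicator.

In all cases the degree is at most $d+2$, so Proposition 3 applies. ∎

## 6. Proof of Theorem 2

The same expansion shows that a coefficient of degree $d$ of $J$, $J^{-1}$ or $\log J$ has degree at most $d$ in the height indicators. So the coefficients of degree $d$ of the cocycle $Z'=J^{-1}Z$ also have degree at most $d+2$ in the indicators. By Theorem 1,
$$Z'(\mathrm{rot}\,K)=\Theta\log J_K,\qquad Z'([K,L])=-2(\nabla\log J_K,\nabla\log J_L). \tag{7}$$
These values do not change when a fixed knot is appended after the moving part, since this multiplies all weights of $Z$ by its invariant $J$.

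Let $S_k$ be the span of the homogeneous parts of degree $k$ of all the series $\log J_K$. We use three known results.

* **Kontsevich's theorem and its comparison with quantum invariants** (see [CDM]). The series $\log J_K$ is the image of the logarithm of the normalized Kontsevich integral under the weight system of $\mathfrak g$. Up to any given degree, these logarithms span the space of connected Jacobi diagrams of degree at least 2. Hence $S_k$ is the image of the connected diagrams of degree $k\geq 2$, and the series $\log J_K$ span $\bigoplus_{k<n}S_k$ modulo $\mathfrak m^n$.
* **The Melvin–Morton–Rozansky theorem for $\mathfrak g$** [BG]. We have $J_K(u,0)=\prod_{\alpha>0}\Delta_K(e^{(\alpha,u)})^{-1}$, where $\Delta_K$ is the symmetrized Alexander polynomial.
* **Dasbach's bound** [Das]. Let $c<\pi\sqrt{2/3}$. For large $k$ and $m>k$, the universal $\mathfrak{gl}_m$ weight system has rank at least $e^{c\sqrt k}$ on connected diagrams of degree $k$. On these diagrams it equals the $\mathfrak{sl}_m$ weight system.

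**The operator $\Theta$ is injective on $S_k$.** Suppose $f\in S_k$ and $\Theta f=0$. Then
$$f(u,h)=f(u-h\varrho,0)=C\sum_{\alpha>0}(\alpha,u-h\varrho)^k$$
for a constant $C$, which is zero if $k$ is odd. The trivial representation gives $f(0,h)=0$. This forces $C=0$ for even $k$ as well.

**Part 1.** By (7) and injectivity, $Z(\mathrm{rot}\,K)=0$ implies $\log J_K=0$.

Injectivity also shows that each coefficient of degree $k$ of $\log J_K$ is the value on $\mathrm{rot}(K)$ of a fixed linear combination of coefficients of degree $k-1$ of $Z'$. This combination is a cocycle of degree at most $k+1$.

The coefficient of $h^n$ in $J_{K,\lambda}$ is a linear combination of products of coefficients of $\log J_K$ whose degrees add up to $n$. In each product, replace one factor by the corresponding cocycle. The result is a cocycle of degree at most $n+1$ with the required values. Now apply Proposition 3.

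**Part 2.** Choose knots $L_1,\dots,L_e$ whose series $\log J_{L_i}$ span $\bigoplus_{k<n}S_k$ modulo $\mathfrak m^n$. Let $K$ be the connected sum of two copies of each. Then $M_K$ contains all the loops $\mathrm{rot}(L_i)$ and $[L_i,L_j]$, with the remaining summands appended.

The coefficients of $Z'$ modulo $\mathfrak m^{n-1}$ have order at most $n$. So $r(n)$ is at least the dimension of the span of the values (7) on these loops, taken modulo $\mathfrak m^{n-1}$.

This span contains $\Theta S_{n-1}\cong S_{n-1}$. For $\mathfrak g=\mathfrak{sl}_m$ with $m$ large, Dasbach's bound gives $r(n)\ge e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$ and large $n$.

Now take $\mathfrak g=\mathfrak{sl}_2$ with $(\alpha,\alpha)=1$, and use the coordinates $x=h-(\alpha,u)$ and $h$. Then $\Theta$ is $\partial_h$ at fixed $x$. The elements of $S_k$ are even in $x$ and vanish at $x=h$.

The wheel with $2i$ legs gives a polynomial of degree exactly $2i$ in $x$. Inserting a bubble into an edge multiplies it by a nonzero multiple of $h$. Hence
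$$\bigoplus_kS_k=(x^2-h^2)\,\mathbb C[x^2,h].$$

The $x$-derivatives of these polynomials span $x\,\mathbb C[x^2,h]$. So the values on bracket loops span $x^2\mathbb C[x^2,h]$ modulo $\mathfrak m^{n-1}$. Since
$$\Theta\big((x^2-h^2)h^j\big)\equiv-(j+2)h^{j+1}\pmod{x^2},$$
the rotation loops supply the positive powers of $h$.

The span therefore contains every monomial $x^{2i}h^j$ with $1\le2i+j\le n-2$. There are $\lfloor n^2/4\rfloor-1$ of them. ∎

## References

[BG] D. Bar-Natan, S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996).

[CDM] S. Chmutov, S. Duzhin, J. Mostovoy, *Introduction to Vassiliev knot invariants*, Cambridge Univ. Press, 2012.

[Das] O. Dasbach, *On the combinatorial structure of primitive Vassiliev invariants III: a lower bound*, Commun. Contemp. Math. 2 (2000).

[Dav] J. M. S. David, *Projection-generic curves*, J. London Math. Soc. 27 (1983).

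[Dr] V. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990).

[F1] T. Fiedler, *Quantum one-cocycles for knots*, arXiv:1304.0970.

[F2] T. Fiedler, *Singularization of knots and closed braids*, arXiv:1405.5562.

[FK] T. Fiedler, V. Kurlin, *A 1-parameter approach to links in a solid torus*, J. Math. Soc. Japan 62 (2010).

[M1] A. Mortier, *Finite-type 1-cocycles of knots given by Polyak–Viro formulas*, J. Knot Theory Ramifications 24 (2015).

[M2] A. Mortier, *A Kontsevich integral of order 1*, Algebr. Geom. Topol. 22 (2022).

[M3] A. Mortier, *There are Vassiliev 1-cocycles in $\mathbb R^3$ beyond Teiblum–Turchin*, arXiv:2612.16760.

[R] L. Rozansky, *The universal R-matrix, Burau representation, and the Melvin–Morton expansion of the colored Jones polynomial*, Adv. Math. 134 (1998).

[S] K. Sakai, *An integral expression of the first nontrivial one-cocycle of the space of long knots in $\mathbb R^3$*, Pacific J. Math. 250 (2011).

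[T] V. Turchin, *Calculus of the first non-trivial 1-cocycle of the space of long knots*, arXiv:math/0502518.

[V1] V. Vassiliev, *Cohomology of knot spaces*, Adv. Soviet Math. 1 (1990).

[V2] V. Vassiliev, *On combinatorial formulas for cohomology of spaces of knots*, arXiv:1407.7235.

[VG] A. Varchenko, I. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987).

[Z] B. Zhang, *Pairings of combinatorial 1-cocycles with loops in knot spaces*, arXiv:2609.29946.
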